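\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Sdiff}{S_{\mathrm{diff}}}
\newcommand{\Sgen}{S_{\mathrm{gen}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\title{Peeling the Boundary: Area Laws from Strong Subadditivity in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelhardt and Fischetti showed that discarding infrared CFT data produces bulk area laws, and that in three bulk dimensions these laws are dual to strong subadditivity. We extend this duality to every dimension, with no symmetry imposed on the state or on the boundary regions. A shrinking family of boundary bands defines bulk surfaces whose change in area is exactly an integral of conditional mutual informations. We also prove a converse in the asymptotic region: near the boundary of an analytic spacetime, the area law along \emph{every} analytic hypersurface ending transversally on a boundary Cauchy slice is an instance of strong subadditivity. The hypersurface may have any topology and any (possibly mixed) signature, so this includes Hawking's law on causal horizons with arbitrary shear. Finally, we show that with quantum corrections the monotonic quantity cannot in general be the generalized entropy.
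\end{abstract}

\section{Introduction}
\label{sec:intro}

The second law of thermodynamics expresses the fact that discarded information is not recovered. Gravity has monotonicity laws of its own, beginning with Hawking's theorem on horizons~\cite{Haw71}, and the identification of area with entropy~\cite{Bek73} suggests that they have the same origin. In AdS/CFT this suggestion can be tested, because the areas of extremal surfaces are von Neumann entropies of boundary regions~\cite{RT,HRT}. Given a bulk area law, we may ask which inequality of the boundary theory it represents.

For spacelike holographic screens an answer was given in~\cite{EW} in terms of a maximized entropy. A different answer was found by Engelhardt and Fischetti~\cite{EF}, who coarse-grain a state by keeping only its reduced states on a family of boundary regions. With a two-dimensional boundary, strong subadditivity (SSA) makes the differential entropy~\cite{BCCBH} of the family grow as the regions shrink. Since differential entropy is the length of a bulk curve, SSA becomes an area law, which may be spacelike, null, or of mixed signature. In higher dimensions, however, this interpretation was available only when symmetry reduces the problem to three bulk dimensions. The general higher-dimensional area laws of~\cite{EF}, like those of~\cite{NRS,NR}, were proved by bulk geometry, and finding their entropic origin was left open.

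Two routes to a higher-dimensional differential entropy have been explored. The first uses balls. Balasubramanian and Rabideau~\cite{BR} proved that no differential form on the space of balls computes the areas of envelopes, which excludes the candidates built from $c$-functions suggested in~\cite{EF}. They conjectured a replacement involving shape derivatives and checked it in vacuum AdS$_4$. The second route uses strips or rings~\cite{MRS}. Headrick, Myers and Wien~\cite{HMW} treated general time dependence by relaxing tangency between bulk surfaces to ``null alignment'', but they required generalized planar symmetry. Czech, Dong and Sully~\cite{CDS} removed the symmetry, but required extremal surfaces exactly tangent to a bulk surface along closed loops. For a prescribed surface they assumed that these exist, and for a sphere they found that some are necessarily not minimal. Such surfaces do not compute entropies, so SSA does not apply to them. A recent derivation of area monotonicity for bulk regions from boundary SSA~\cite{Sahu} is again specific to three dimensions.

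Here we follow the second route and remove these obstacles. In Section~\ref{sec:bands} we coarse-grain using bands, which are regions with two separate boundaries. As a band shrinks, the information lost is measured by a quantity $\cI$ built from the conditional mutual information between thin layers peeled off its two sides. SSA says that $\cI\geq0$. In Section~\ref{sec:bulk} we show that a family of bands labeled by $\lambda$ defines two bulk surfaces $\sigma^\pm$, and that along a coarse-graining labeled by $r$,
\be
\label{eq:intro}
\frac{1}{4G_N\hbar}\frac{d\,\Area[\sigma^\pm]}{dr}=\int d\lambda\;\cI\;\geq\;0 .
\ee
This holds in any dimension and at any depth reached by the bands' extremal surfaces, without symmetry. For a two-dimensional boundary it is the result of~\cite{EF}.

In Section~\ref{sec:converse} we start instead from the area law. Let $H$ be any analytic hypersurface, foliated by closed surfaces that approach a boundary Cauchy slice $\Sigma$. Near the boundary, we construct a shrinking spherical shell around each point of $\Sigma$ such that the area growth along $H$ is exactly the integral of $\cI$ over the shells. We prove that the necessary extremal surfaces exist and that they compute entropies. Because we reconstruct the rate of change of the area, the obstruction for spheres found in~\cite{CDS} does not arise. In particular, the entropic derivation of Hawking's law, given in~\cite{EF} for a light cone in pure AdS$_3$, extends to the asymptotic part of the causal horizon of any such $\Sigma$. Section~\ref{sec:quantum} answers, in the negative, the question of~\cite{EF} whether quantum corrections turn differential entropy into generalized entropy. Section~\ref{sec:disc} discusses what remains open.

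\paragraph{Preliminaries}

The boundary $\partial M$ is $d$-dimensional with compact Cauchy slices, and we write $n=d-1$. All manifolds are oriented. We set the AdS length to one and, except in Section~\ref{sec:quantum}, $4G_N\hbar=1$. Near $\partial M$ the metric is $\bar g/z^2$ with $\bar g=dz^2+\gamma_{\mu\nu}(z,x)dx^\mu dx^\nu$. The entropy of a region is the area of its HRT surface $X$, the least-area extremal surface homologous to it~\cite{HRT}. We use two standard inputs.

\begin{itemize}
\item[(A)] \emph{Regularity.} The regions considered are away from phase transitions, so that $X$ is unique and depends smoothly on the entangling surface. It has the usual expansion in $z$, whose terms below order $z^d$ are determined locally by the entangling surface~\cite{GW,KL}. Hence the divergences of the entropy are local, and moving one component of the entangling surface displaces $X$ near the other components by $O(z^d)$. We write $S$ for the entropy with its local divergences subtracted.
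\item[(B)] \emph{Maximin.} The area of $X$ is the maximum, over complete achronal slices through the entangling surface, of the least area of a homologous surface in the slice. This is Theorem~15 of~\cite{Wall}, for AdS-hyperbolic spacetimes that obey the null curvature condition and admit maximin surfaces.
\end{itemize}
Sections~\ref{sec:bands} and~\ref{sec:bulk} use neither (B) nor any energy condition.

\section{Coarse-Graining with Bands}
\label{sec:bands}

The property of an interval that matters for differential entropy is that its two ends can be moved independently. We therefore work with the following regions.

\begin{defn}
A \emph{band} is the domain of dependence of a compact acausal spacelike hypersurface in $\partial M$ whose boundary is divided into two disjoint closed surfaces, the \emph{rear} $a$ and the \emph{front} $b$. A variation of $a$ or $b$ is \emph{inward} if its normal part is everywhere spacelike and points into the band. Limits of inward variations are \emph{weakly inward}.
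\end{defn}

Strips and spherical shells are bands, as are their deformations in space and time. Write $S(a,b)$ for the entropy of a band, and define the bilinear form
\be
I(\delta a,\delta b)=-\partial_a\partial_b S\,(\delta a,\delta b).
\ee
It does not depend on the subtraction of divergences, since each counterterm involves only $a$ or only $b$.

Suppose that $\delta a$ and $\delta b$ are inward. For small $s,s'>0$, the surfaces $a+s\,\delta a$ and $b+s'\delta b$ lie on a common Cauchy slice of the band. They cut it into a rear layer $A$, a middle part $B$ and a front layer $C$, and
\be
I(A:C|B)=S(AB)+S(BC)-S(ABC)-S(B)=ss'\,I(\delta a,\delta b)+o(ss').
\ee
Thus $I$ is a density of conditional mutual information, computable from the reduced state of the band alone. SSA and bilinearity give
\be
\label{eq:ssa}
I(\delta a,\delta b)\geq0\qquad\text{for weakly inward }\delta a,\ \delta b .
\ee
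This infinitesimal form of SSA is familiar from kinematic space~\cite{CLMS} and from quantum focusing~\cite{BFLW}.

We can now adapt the coarse-graining of~\cite{EF}. Primes denote $\partial_\lambda$ and dots denote $\partial_r$.

\begin{defn}
A \emph{band family} $F$ is a smooth family of bands $(a(\lambda),b(\lambda))$ that slides forward, meaning that $a'$ and $-b'$ are inward. It is \emph{closed} if $\lambda\in S^1$ and \emph{open} if $\lambda\in[0,1]$. Its differential entropy is
\be
\Sdiff[F]=\int_F\cP,\qquad \cP=\partial_bS\cdot db ,
\ee
where $\cP$ is a one-form on the space of bands. A \emph{continuous IR coarse-graining} is a smooth family $F(r)$ of band families with $\dot a$ and $\dot b$ weakly inward. For open families we require $\dot a=\dot b=0$ near $\lambda=0,1$.
\end{defn}

For closed families this is the functional of~\cite{HMW,CDS}. Open families exist on a boundary of any topology.

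\begin{thm}
\label{thm:ssa}
For any two-parameter family of bands,
\be
\label{eq:I}
d\cP(\partial_r,\partial_\lambda)=\cI,\qquad\text{where}\qquad \cI\equiv I(\dot a,-b')+I(a',\dot b).
\ee
If the bands slide forward in $\lambda$ and $\dot a,\dot b$ are weakly inward, then SSA makes both terms non-negative. Along a continuous IR coarse-graining, $d\Sdiff/dr=\int d\lambda\,\cI\geq0$.
\end{thm}

\begin{proof}
In $\partial_r(\partial_bS\cdot b')-\partial_\lambda(\partial_bS\cdot\dot b)$, the terms in which only $b$ is varied cancel. What remains is $\partial_a\partial_bS(\dot a,b')-\partial_a\partial_bS(a',\dot b)=\cI$. The signs follow from~\eqref{eq:ssa}. On integrating over $\lambda$, the term $\partial_\lambda(\partial_bS\cdot\dot b)$ drops out, by periodicity or because $\dot b$ vanishes at the ends.
\end{proof}

This theorem applies to any quantum field theory whose entropies depend smoothly on the shape of the region.

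\section{Area Laws without Symmetry}
\label{sec:bulk}

We next identify the bulk dual of Theorem~\ref{thm:ssa}. Without time-reflection symmetry, neighboring HRT surfaces generally do not meet along a codimension-three surface, so they have no codimension-two envelope. The null boundaries of their entanglement wedges still meet. This observation is due to~\cite{HMW}, where planar symmetry reduces the computation to particle mechanics. We replace that reduction by Hilbert's invariant integral from the calculus of variations.

Let $X_\lambda$ be the HRT surfaces of a one-parameter family of bands, and let
\be
E=\{(\lambda,p):p\in X_\lambda\}.
\ee
This is an $(n+1)$-manifold with a rear end, a front end, and a natural map to the bulk. The image of a tangent vector $V$ of $E$ is
\be
\label{eq:split}
V^\parallel+d\lambda(V)\,\eta ,
\ee
where $V^\parallel$ is tangent to $X_\lambda$ and $\eta$ is the normal deviation vector of the family. Define an $n$-form on $E$ by
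\be
\Theta(V_1,\dots,V_n)=\mathrm{vol}_{X_\lambda}(V_1^\parallel,\dots,V_n^\parallel).
\ee

We call a compact hypersurface $\Gamma\subset E$ a \emph{cut} if it separates the rear end from the front end, and we orient it as the boundary of the rear part. A cut may be swept out by surfaces $K(\lambda)\subset X_\lambda$. Let $\nu$ then be the unit normal to $K$ within $X_\lambda$ that points towards the front. The definition of $\Theta$ gives
\be
\label{eq:A}
\int_\Gamma\Theta=\int d\lambda\,\cA(\partial_\lambda),\qquad \cA(\delta)\equiv\int_K\nu\cdot\delta K ,
\ee
where $\delta K$ is the displacement of $K$ and the overall sign fixes the orientation of $E$.

\begin{lem}
\label{lem:flux}
For any piecewise smooth loop of bands and any cut, $\int_\Gamma\Theta=\oint\cP$. Consequently, if a two-parameter family of HRT surfaces carries smoothly varying surfaces $K$ that separate rear from front, then $d\cP=d\cA$.
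\end{lem}

\begin{proof}
Choose local coordinates $(\lambda,x)$ on $E$ in which $\partial_\lambda$ is normal to $X_\lambda$. Then $\Theta=\sqrt{g_X}\,d^nx$ and $d\Theta=\partial_\lambda\sqrt{g_X}\,d\lambda\wedge d^nx$, which vanishes because $X_\lambda$ is extremal. By Stokes' theorem we may therefore move $\Gamma$ to a cutoff $z=\zeta$ in the front end.

The first variation of the area of $X\cap\{z\geq\zeta\}$ is a sum of two boundary terms, $\Phi_a+\Phi_b$. The front term $\Phi_b$ is $\cA$ evaluated on the cutoff, so $\int_\Gamma\Theta=\oint\Phi_b$. By (A), a variation of $a$ moves the front cutoff surface by a proper distance $O(\zeta^{d-1})$. That surface has area $O(\zeta^{2-d})$, so the contribution to $\Phi_b$ is $O(\zeta)$. The same holds with $a$ and $b$ exchanged. Up to $O(\zeta)$, then, $\Phi_b$ is the derivative of the regulated area with respect to $b$ alone. The counterterm on $b$ is a total derivative around the loop, and taking $\zeta\to0$ proves the first claim. The second follows by applying the first, with~\eqref{eq:A}, to small loops in the parameter plane.
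\end{proof}

It remains to find a cut on which $\Theta$ measures area. Let $k_+$ and $k_-$ be the future- and past-directed null normals of $X_\lambda$ that generate the boundary of its entanglement wedge. For a band family, $\eta$ is spacelike near $\partial M$. It points into the wedge near $a$ and out of it near $b$. Hence $k_\pm\cdot\eta$ is positive in the rear end and negative in the front end.

\begin{defn}
Let $F$ be a band family for which zero is a regular value of $k_\pm\cdot\eta$ on $E$. Then $\Gamma^\pm=\{k_\pm\cdot\eta=0\}$ is a cut, and we call its image in the bulk the \emph{ridge} $\sigma^\pm[F]$. A ridge is \emph{positive} if $\Theta$ is positive on $\Gamma^\pm$.
\end{defn}

Regularity is required only on $E$, so the intersection of $\Gamma^\pm$ with $X_\lambda$ may change topology as $\lambda$ varies.

\begin{thm}
\label{thm:area}
A ridge is nowhere timelike, and its area element is $|\Theta|$. If $F$ is closed and $\Gamma^\pm$ is connected with spacelike image, then
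\be
\label{eq:holeography}
\Area[\sigma^\pm]=|\Sdiff[F]| ,
\ee
and the ridge is positive exactly when $\Sdiff[F]>0$. For any continuous IR coarse-graining, closed or open, whose ridges at $r_1<r_2$ are positive,
\be
\label{eq:arealaw}
\Area[\sigma^\pm(r_2)]-\Area[\sigma^\pm(r_1)]=\int_{r_1}^{r_2}dr\int d\lambda\;\cI\;\geq\;0 .
\ee
\end{thm}

\begin{proof}
The normal plane of $X_\lambda$ is two-dimensional and Lorentzian. On $\Gamma^\pm$ the vector $\eta$ is therefore a multiple of $k_\pm$, and $\eta^2=0$. By~\eqref{eq:split}, the induced metric on $\Gamma^\pm$ is $g(V_1^\parallel,V_2^\parallel)$. This is positive semidefinite and has area element $|\Theta|$.

If the ridge is spacelike, $\Theta$ never vanishes on $\Gamma^\pm$. On a connected $\Gamma^\pm$ it then has one sign, and Lemma~\ref{lem:flux} gives~\eqref{eq:holeography} together with the criterion for positivity. For closed families,~\eqref{eq:arealaw} follows from Lemma~\ref{lem:flux} and Theorem~\ref{thm:ssa}. For open families, apply the lemma to the loop that runs along $F(r_2)$ and back along $F(r_1)$. The two ridges agree near $\lambda=0,1$ and together form a cut. The integral of $\Theta$ over this cut is the difference of their areas, and Theorem~\ref{thm:ssa} again gives~\eqref{eq:arealaw}.
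\end{proof}

For $d=2$ the ridges are the curves $\sigma_B^\pm$ of~\cite{EF}, and positivity is the hypothesis imposed there. If all the $X_\lambda$ lie on a slice of time symmetry, the two ridges merge into the envelope of~\cite{CDS}. In general they are distinct surfaces, which for a closed family have equal area whenever both are positive. If a ridge is not positive, the same identities hold for its signed area $\int\Theta$.

\section{Area Laws of Prescribed Shape and Signature}
\label{sec:converse}

Theorem~\ref{thm:area} turns a coarse-graining into an area law. Can we go the other way, and find the coarse-graining behind a given area law? We now show that in the asymptotic region we can.

Throughout this section $d\geq3$, and (A) and (B) hold. Let $\Sigma$ be an analytic boundary Cauchy slice, with Gaussian normal coordinates $(t,y)$ on $\partial M$, and suppose that $t=0$ extends to a bulk Cauchy slice. We assume that $\bar g$ is real-analytic near $\Sigma$, up to and including $z=0$. Let $H$ be an analytic hypersurface that meets $\partial M$ transversally along $\Sigma$, with an analytic foliation by leaves $\sigma(\eps)$ such that $\sigma(0)=\Sigma$. The leaves can be written as
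\be
\label{eq:leaves}
\sigma(\eps):\qquad t=\eps\,T(y,\eps),\qquad z=\eps\,Z(y,\eps),\qquad Z>0 .
\ee
From now on $T$ and $Z$ denote the values at $\eps=0$. Near $\Sigma$, the hypersurface is spacelike where $|T|<Z$ and timelike where $|T|>Z$. We place no restriction on $T$.

\subsection{Boosted Strips and Thin Bands}

Our local model is a boosted strip in pure AdS. Let $h(\tau)$ and $s(\tau)$ solve
\be
\partial_\tau^2h=-nh^{2n-1},\qquad \partial_\tau s=h^n,\qquad h(0)=1,\quad \partial_\tau h(0)=s(0)=0 .
\ee
Then $(\partial_\tau h)^2=1-h^{2n}$. The function $h$ is concave between two simple zeros $\tau=\pm\tau_1$, at which $s=\pm c$ with
\be
c=\int_0^1\frac{h^n\,dh}{\sqrt{1-h^{2n}}}.
\ee
This integral equals one for $n=1$ and decreases with $n$, so $c<1$ for $d\geq3$. The extremal surface of a strip with rapidity $\beta\geq0$ and depth $z_*$ is~\cite{RT}
\be
\label{eq:model}
(t,x,z)=(t_c,x_c,0)+z_*\big(s(\tau)\sinh\beta,\ s(\tau)\cosh\beta,\ h(\tau)\big).
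\ee
Define $\tau_0\geq0$ by $h(\tau_0)^n=1/\cosh\beta$, and put $h_0=h(\tau_0)$ and $s_0=s(\tau_0)<c$. At $\tau=\pm\tau_0$ the tangent to~\eqref{eq:model} is proportional to
\be
\label{eq:aligned}
\partial_x+\tanh\beta\,(\partial_t\mp\partial_z),
\ee
which differs from $\partial_x$ by a null vector. We call these the aligned points of type $\pm$. If the aligned point is at $(t_K,x_K,z_K)$, then $z_*=z_K/h_0$ and the endpoints lie at
\be
\label{eq:ends}
\begin{aligned}
x+t&=x_K+t_K+z_*e^{\beta}(s_{\rm end}\mp s_0),\\
x-t&=x_K-t_K+z_*e^{-\beta}(s_{\rm end}\mp s_0),
\end{aligned}
\ee
with $s_{\rm end}=c$ at the front and $s_{\rm end}=-c$ at the rear.

We need to bend this model along a closed surface, while prescribing the position and tangent plane of the extremal surface at its aligned points. This is a Cauchy problem for an elliptic system, and it must be solved all the way to infinity.

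\begin{prop}
\label{prop:thin}
Let $K_0\subset\Sigma$ be a closed analytic two-sided hypersurface, with coordinates $\phi$ and signed distance $x$. Fix $\beta$ and a type $\pm$. Let $K$ be the bulk surface $(t,x,z)=\eps\,Y_K(\phi;\eps,\xi)$, where $Y_K^z>0$ and $\xi$ ranges over a compact set of parameters. Let $\nu$ be a unit normal field on $K$. Suppose that $Y_K$ and $\nu/z$ are analytic, including at $\eps=0$, where $\nu/z$ equals~\eqref{eq:aligned}. Then for all sufficiently small $\eps>0$:
\begin{itemize}
\item[(i)] There is a unique extremal surface $X$ containing $K$ and tangent to $\nu$. It is anchored to a band, and $K$ separates its rear from its front.
\item[(ii)] The rear and front lie at $(t,x)=\eps\,Y_{a,b}(\phi;\eps,\xi)$. The functions $Y_{a,b}$ are analytic, and at $\eps=0$ they are given by~\eqref{eq:ends} with $(t_K,x_K,z_K)=Y_K$.
\item[(iii)] $X$ is the HRT surface of this band.
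\end{itemize}
\end{prop}

The proof is given in Appendix~\ref{app}.

\subsection{Area Growth from Shells}

Sweeping a sphere with a single family of loops forces the loops to degenerate somewhere, and this is where non-minimal surfaces entered in~\cite{CDS}. We instead use one small loop around every point of $\Sigma$. Each loop measures the expansion of $\sigma(\eps)$ along itself, and averaging over the loops recovers the total.

\begin{thm}
\label{thm:converse}
For every $H$ as in~\eqref{eq:leaves} there are constants $\ell,\eps_0>0$, and bands $R_\alpha(\eps)$ for all $\alpha\in\Sigma$ and $0<\eps<\eps_0$, with the following properties. Each $R_\alpha(\eps)$ is a shell of width $O(\eps)$ around the geodesic sphere of radius $\ell$ centered at $\alpha$. The shells shrink as $r=-\eps$ increases, and
\be
\label{eq:converse}
\frac{d\,\Area[\sigma]}{dr}=\int_\Sigma d\alpha\;\cI_\alpha .
\ee
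Here $d\alpha$ is the volume element of $\Sigma$, and $\cI_\alpha$ is~\eqref{eq:I} evaluated on the shrinking of $R_\alpha$ and on a forward slide of $R_\alpha$. In particular each $\cI_\alpha$ is non-negative by SSA.
\end{thm}

\begin{proof}
\emph{Choice of parameters.} Take $\beta>0$ so large that $2|T|<cZe^\beta$ on $\Sigma$, and set
\be
\delta_0=\min\left\{1,\ \frac{(c-s_0)e^\beta}{2h_0}\right\}.
\ee
Choose $\ell$ below the injectivity radius of $\Sigma$, and so small that $T/Z$ varies by less than $\delta_0$ on every geodesic sphere of radius $\ell$. If $T/Z\geq-\delta_0/2$ on the sphere around $\alpha$, assign $\alpha$ the type $+$. Otherwise $T/Z\leq\delta_0/2$ on that sphere, and we assign the type $-$.

\emph{Cauchy data.} Let $\varrho(y,\eps)$ be the area of the geodesic sphere in $\Sigma$ with center $y$ and radius $\ell+\eps T(y)$. Define
\be
f_\alpha(y,\eps)=\varrho(y,\eps)\big[\mathrm{dist}(\alpha,y)-\ell-\eps T(y)\big].
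\ee
Integrating in polar coordinates about $y$ gives
\be
\label{eq:unity}
\int_\Sigma d\alpha\;\delta\big(f_\alpha(y,\eps)\big)=1 .
\ee

Fix $\alpha$, and let $K(\lambda,\eps)$ be the level set $f_\alpha=\lambda$ in $\sigma(\eps)$. Let $e$ be its unit normal within $\sigma(\eps)$, pointing towards larger $f_\alpha$. Let $k$ be the null normal of $\sigma(\eps)$ with $k^t=z\tanh\beta$ and $k/z\to\tanh\beta\,(\partial_t\mp\partial_z)$ as $\eps\to0$. We set
\be
\label{eq:nu}
\nu=e+\frac{J(0,\eps)}{J(\lambda,\eps)}\,k,\qquad J(\lambda,\eps)=\int_{K(\lambda,\eps)}k\cdot\partial_\eps ,
\ee
where $\partial_\eps$ is the coordinate vector on $H$. Since $k$ is null and normal to $\sigma(\eps)$, the field $\nu$ is a unit normal to $K$. As $\eps\to0$ we have $z\,k\cdot\partial_\eps\to-(T\pm Z)\tanh\beta$, which has a definite sign on $K$ by our choice of type. So $\eps^nJ$ is analytic and nonzero at $\eps=0$, and the ratio in~\eqref{eq:nu} is $1+O(\lambda)$.

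Now put $\lambda=\eps\xi$ with $|\xi|\leq1$, and $x=\mathrm{dist}(\alpha,y)-\ell$. By the implicit function theorem the data satisfy the hypotheses of Proposition~\ref{prop:thin}, with
\be
Y_K\big|_{\eps=0}=(T,\ T+\xi/\varrho,\ Z).
\ee
We obtain a two-parameter family of bands together with their HRT surfaces, and we let $R_\alpha(\eps)$ be the band at $\lambda=0$. The estimates in the proposition are uniform over the compact set of centers, so one $\eps_0$ serves for all $\alpha$.

\emph{Sliding and shrinking.} Since $\partial_\lambda=\eps^{-1}\partial_\xi$, part (ii) of the proposition gives $a',b'=\varrho^{-1}\partial_x+O(\eps)$. The bands therefore slide forward. At $\lambda=0$ it also gives $\dot a=-Y_a+O(\eps)$ and $\dot b=-Y_b+O(\eps)$. These are inward if, at $\eps=0$, both $x+t$ and $x-t$ are negative on $Y_a$ and positive on $Y_b$. By~\eqref{eq:ends} this is true of $x-t$, because $x_K=t_K$ and $s_0<c$. For $x+t$ the condition is
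\be
-(c\mp s_0)<\frac{2h_0T}{e^\beta Z}<c\pm s_0 .
\ee
The bound involving $c+s_0$ follows from the choice of $\beta$. The bound involving $c-s_0$ follows from the choice of $\delta_0$ and of the type. Hence the shells shrink, and Theorem~\ref{thm:ssa} applies to them.

\emph{The area.} By Lemma~\ref{lem:flux} and~\eqref{eq:I}, $\cI_\alpha=-d\cA(\partial_\eps,\partial_\lambda)$ at $\lambda=0$. The displacement $\partial_\lambda K$ is tangent to $\sigma(\eps)$, while $\partial_\eps K$ differs from $\partial_\eps$ by a vector tangent to $\sigma(\eps)$. Thus~\eqref{eq:nu} gives
\be
\cA=\cA_e+J(0,\eps)\,d\eps,\qquad \cA_e(\delta)=\int_Ke\cdot\delta K .
\ee
The second term is closed, which is the purpose of the ratio in~\eqref{eq:nu}.

To evaluate $d\cA_e$, let $B(\lambda,\eps)$ be the area of the part of $\sigma(\eps)$ with $0<f_\alpha<\lambda$. Let $\theta$ be the expansion of $\sigma(\eps)$ along the normal part of $\partial_\eps$. The first variation formula gives
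\be
\partial_\lambda B=\cA_e(\partial_\lambda),\qquad
\partial_\eps B=\int_{0<f_\alpha<\lambda}\theta\;+\;\cA_e(\partial_\eps)\Big|_0^\lambda .
\ee
Equating the mixed partial derivatives of $B$ at $\lambda=0$, we find
\be
\label{eq:local}
\cI_\alpha=-\int_{\sigma(\eps)}\theta\;\delta(f_\alpha).
\ee
Finally, integrate over $\alpha$ using~\eqref{eq:unity}. The result is $-\int_\sigma\theta=d\,\Area[\sigma]/dr$.
\end{proof}

Equation~\eqref{eq:converse} is exact at finite $\eps$. We needed $\eps$ to be small only to construct the HRT surfaces and to check that the shells slide and shrink. The identity therefore captures the full dependence of the area on the state and on the shape of the leaves. Its local form~\eqref{eq:local} identifies the expansion along each small loop with a conditional mutual information of a single shell.

\subsection{Causal Horizons and Mixed Signature}

\begin{cor}
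Let $H=\partial I^-[\Sigma]$ be the causal horizon of $\Sigma$. Sufficiently near $\Sigma$, Hawking's area law for any analytic foliation of $H$ is the SSA inequality~\eqref{eq:converse}.
\end{cor}

\begin{proof}
Near $\Sigma$, the horizon is generated by the past-directed null geodesics that leave $\Sigma$ orthogonally into the bulk. These are also null geodesics of the analytic metric $\bar g$. So $H$ is analytic, with $t=-z+O(z^2)$, and Theorem~\ref{thm:converse} applies with $T=-Z$.
\end{proof}

No stationarity is assumed, and the horizon may have shear. Null alignment is essential here. For tangent surfaces we have $\beta=0$, and~\eqref{eq:ends} shows that thin bands can then shrink only if $|T|\leq cZ$, whatever the value of $x_K$. Because $c<1$ for $d\geq3$, thin tangent bands are never nested along a null hypersurface. The light cone example of~\cite{EF} relies on the borderline value $c=1$ special to $d=2$.

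Similarly, any analytic $T$ with $|T|>Z$ in some places and $|T|<Z$ in others gives an area law of mixed signature. Its leaves can even move in a future timelike direction on one part of $\Sigma$ and in a past timelike direction on another. All of these laws are instances of SSA.

\section{Quantum Generalization}
\label{sec:quantum}

At first subleading order, the entropy of a band is $\Area[X]/4G_N\hbar+S_{\rm bulk}$, where $S_{\rm bulk}$ is the entropy of the bulk fields in the entanglement wedge~\cite{FLM}. Differential entropy is linear in $S$. For a closed family with positive ridge, Theorem~\ref{thm:area} therefore gives, to this order,
\be
\label{eq:quantum}
\Sdiff[F]=\frac{\Area[\sigma^\pm]}{4G_N\hbar}+\oint\partial_bS_{\rm bulk}\cdot db .
\ee
By Theorem~\ref{thm:ssa}, this is the quantum-corrected area that SSA makes monotonic.

It was suggested in~\cite{EF} that this quantity should be the generalized entropy $\Sgen[\sigma]=\Area[\sigma]/4G_N\hbar+S_{\rm out}[\sigma]$, where $S_{\rm out}$ is the entropy of the fields outside $\sigma$. In fact no functional of the retained entropies has this property. To see why, we use probe qubits, by which we mean localized internal degrees of freedom whose state does not affect the stress tensor.

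\begin{prop}
Let $\{R_\lambda\}$ be any family of boundary regions, in any dimension, and let $\sigma$ be a surface that splits a bulk Cauchy slice. Suppose that there are two spacelike-separated probe qubits outside $\sigma$, and that the entanglement wedge of each $R_\lambda$ is spacelike to at least one of them. Then there are two states with the same geometry and, to the order of~\eqref{eq:quantum}, the same entropy on every subregion of every $R_\lambda$, whose values of $\Sgen[\sigma]$ differ by $2\ln2$.
\end{prop}

\begin{proof}
Fix the state of all other bulk fields. Put the qubits either in a Bell state or in the maximally mixed state. The second state is obtained from the first by averaging over Pauli operators on one qubit, and either qubit may be used. For each $R_\lambda$, use a qubit spacelike to its wedge. The averaging then leaves the bulk state in that wedge unchanged. By entanglement wedge nesting~\cite{Wall}, it does not change the entropy of $R_\lambda$ or of any of its subregions. Both qubits lie outside $\sigma$, however, so $S_{\rm out}$ increases by $2\ln2$.
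\end{proof}

The generalized second laws proved in~\cite{EF} are unaffected. The proposition shows that they concern a different quantity from~\eqref{eq:quantum}, since $\Sgen$ depends on long-range correlations that the coarse-graining discards.

\section{Discussion}
\label{sec:disc}

The relation between area laws and SSA does not depend on having three bulk dimensions or a symmetry. Shrinking a family of bands produces an area law whose rate is a conditional mutual information, and in the asymptotic region every analytic area law of the form~\eqref{eq:leaves} has such a description. We close with the limits of these statements.

\paragraph{Depth and Analyticity:} Theorem~\ref{thm:area} needs only smoothness, and it holds at any depth provided the bands avoid phase transitions. Theorem~\ref{thm:converse} is proved only for $\eps<\eps_0$, and only for metrics without logarithms or fractional powers of $z$. Some analyticity of the leaves is to be expected, because the Cauchy problem for extremal surfaces is ill-posed for smooth data. Some restriction on depth is also to be expected, because HRT surfaces need not reach every part of the bulk~\cite{EF15}.

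\paragraph{General Reconstruction Edges:} The higher-dimensional area laws of~\cite{EF} concern the edge of the region covered by the wedges of a given family. When these edges form a foliation of the type~\eqref{eq:leaves}, Theorem~\ref{thm:converse} supplies their entropic interpretation near the boundary. It does so with shells adapted to the edges, which need not be subregions of the original family. We have not shown that SSA applied within an arbitrary family of balls yields the area law for its edge.

\paragraph{Holographic Screens:} The mixed-signature laws found here are suggestive of the area law for holographic screens~\cite{BE}. Screens typically lie deep in the bulk, where hole-ographic constructions are obstructed~\cite{EF15}, and our results do not explain their timelike portions.

\appendix

\section{HRT Surfaces of Thin Bands}
\label{app}

Here we prove Proposition~\ref{prop:thin}. Existence follows from Cauchy's method of majorants, using the fact that every derivative along $K_0$ comes with a factor of $\eps$. Minimality follows from barrier arguments of the kind used in hyperbolic space in~\cite{And}.

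\subsection{Existence}

Write the surface as $(t,x,z)=\eps\,Y(\tau,\phi)$. On $K_0$ we have $\bar g=-dt^2+dx^2+dz^2+q_{ij}d\phi^id\phi^j$. The area is therefore
\be
\eps^{1-n}\int d\tau\,d\phi\;(Y^z)^{-n}\,\mathcal L(\eps Y,\phi,\partial_\tau Y,\eps\partial_\phi Y),
\ee
where $\mathcal L$ is analytic and $\mathcal L(0,\phi,\partial_\tau Y,0)=\sqrt q\,|\partial_\tau Y|$. At $\eps=0$ this is the strip problem, separately for each $\phi$.

Let $Y_0(\tau,\phi;\eps,\xi)$ be the model~\eqref{eq:model} whose aligned point, at $\tau_K=\pm\tau_0$, is $Y_K$. Set
\be
Y=Y_0+u^1N_1(\tau)+u^2N_2(\tau).
\ee
Here $N_1=\partial_t$, and $N_2$ is a smooth vector in the $(x,z)$ plane that is transverse to the projection of the model curve and equals $\pm\partial_x$ near $\pm\tau_1$. Near the endpoints we then have $Y^z=z_*h(\tau)$. With $w=\eps\partial_\phi u$, the Lagrangian takes the form
\be
h(\tau)^{-n}L(\tau;\eps,\xi,\phi,u,\partial_\tau u,w),
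\ee
where $L$ is smooth in $\tau$ on the closed interval $[-\tau_1,\tau_1]$ and analytic in its other arguments.

On the model, the Hessian of $L$ in $\partial_\tau u$ is proportional to the metric on the plane normal to the curve, so it is nondegenerate. We may thus solve for $\partial_\tau u$ as an analytic function $V$ of $p=\partial L/\partial(\partial_\tau u)$ and the remaining variables. Use a subscript $0$ for values at $\eps=0$, $u\equiv0$, and let $\pi=p-p_0$. Subtracting the equation obeyed by the model, the Euler--Lagrange equations become
\be
\label{eq:system}
\partial_\tau u=V,\qquad \partial_\tau w=\eps\,\partial_\phi V,\qquad
\partial_\tau(h^{-n}\pi)=h^{-n}\big[L_u-(L_u)_0-\eps\,\partial_iL_{w_i}\big].
\ee
At $\tau_K$ we have $u=w=0$. To find the initial direction of $\partial_\tau Y$, subtract from $\nu$ the vector tangent to $K$ that has the same $\phi$ components. The result is the model direction up to $O(\eps)$, so $\pi(\tau_K)$ is analytic and $O(\eps)$. The system preserves the relation $w=\eps\partial_\phi u$.

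For $U=(u,w,\pi)$, equation~\eqref{eq:system} is equivalent to
\be
\label{eq:volterra}
U(\tau)=P(\tau,\tau_K)U(\tau_K)+\int_{\tau_K}^\tau d\tau'\,P(\tau,\tau')\big[G+\eps\,D^i\partial_iU\big](\tau').
\ee
The functions $G$ and $D^i$ are holomorphic in $(\eps,\xi,\phi,U)$ and bounded uniformly in $\tau$, and $G=0$ when $\eps=U=0$. The matrix $P$ is the identity on $u$ and $w$, and multiplies $\pi$ by $(h(\tau)/h(\tau'))^n$. Concavity gives $h(\tau')\geq\min\{h_0,h(\tau)\}$ on the range of integration, so $|P|\leq\cosh\beta$. The kernel thus remains bounded at the conformal boundary.

Expand in $\phi$ about any point of $K_0$, and let $\psi=\sum_i\phi^i$ and $v=|\tau-\tau_K|$. By Cauchy's estimates there is a constant $C$, independent of $\eps$, such that~\eqref{eq:volterra} is majorized coefficient by coefficient by the integrated form of
\be
\label{eq:majorant}
\partial_vW=\chi\,\big(|\eps|+W+|\eps|\,\partial_\psi W\big),\qquad
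\chi=\frac{C}{(1-C\psi)(1-CW)},\qquad W\big|_{v=0}=\frac{C|\eps|}{1-C\psi}.
\ee
The characteristics obey $d\psi/dv=-\chi|\eps|$ and $dW/dv=\chi(|\eps|+W)$. At $\eps=0$ they are $W=0$ and $\psi=\text{const}$, for all complex $v$. For small $\eps$, both $W$ and the change in $\psi$ therefore remain $O(\eps)$ on the disk $|v|\leq2\tau_1+1$. Hence~\eqref{eq:majorant} has a holomorphic solution $W=O(\eps)$ on this disk for $|\psi|<1/4C$. Its Taylor coefficients are non-negative, as one sees by solving for them recursively.

Now start the Picard iterations of~\eqref{eq:volterra} and~\eqref{eq:majorant} at zero. By induction, $U_{j+1}-U_j$ is majorized by $W_{j+1}-W_j$, and $W_j$ is majorized by $W$. The $U_j$ therefore converge on all of $[-\tau_1,\tau_1]$ to a solution $U=O(\eps)$ that is holomorphic in $(\eps,\xi,\phi)$. The iteration is covariant under changes of coordinates on $K_0$, so the local solutions agree on overlaps. Spacelike extremal surfaces are analytic in the interior by elliptic regularity, so the surface is determined by its Cauchy data. Evaluating $Y$ at $\pm\tau_1$ proves (i) and (ii).

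For $n\geq2$ we have $h(\tau)^n\int_{\tau_K}^\tau h^{-n}d\tau'=O(h)$, so $\pi=O(\eps h)$. Then~\eqref{eq:system} gives $\partial_\tau\pi=O(\eps)$. It follows that $Y-Y_0=O(\eps)$ in $C^2$ up to the conformal boundary, and the same holds for its derivatives in $\xi$.

\subsection{Minimality}

We will construct a Cauchy slice on which $X$ has least area. By (B), the HRT area is then at least $\Area[X]$. It is also at most $\Area[X]$, because $X$ is extremal and homologous to the band. This will prove (iii).

\emph{The slice.} Measure $t$, $x$ and $z$ in units of $\eps$. Dilate the Cauchy data about $(t_c,x_c,0)$ by a factor $\kappa\in[1/C_1,C_1]$, keeping the initial direction of $\partial_\tau Y$ fixed. Including $\kappa$ among the parameters $\xi$, we obtain extremal surfaces $X_\kappa$ with $X_1=X$. The dilated models foliate a half-annulus in the spacelike plane $t-t_c=(x-x_c)\tanh\beta$, because $h\,\partial_\tau s-s\,\partial_\tau h>0$. For small $\eps$, the $X_\kappa$ therefore foliate a spacelike graph that is $O(\eps)$-close to this plane in $C^2$.

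Extend the graph, with the same estimate, out to a radius $C_2$. Beyond that radius, join it to $t=0$ using a cutoff that varies slowly in the logarithm of the radius, so that the graph stays spacelike. The result is a Cauchy slice, and each $X_\kappa$ is a minimal hypersurface in it. All constants will be fixed before $\eps$ is taken small.

Put $s=(x-x_c)/\cosh\beta$, and rescale $\phi$ by $\eps$ about any point of $K_0$. Within radius $C_2$, the compactified metric of the slice tends in $C^1$ to $ds^2+dz^2+d\phi^2$, uniformly over $K_0$. The slice thus approaches hyperbolic space, and the band approaches the strip $|s|<cz_*$. Let $\Omega$ be the region of the slice between the band and a least-area surface $\partial\Omega$ homologous to it.

\emph{Confinement.} Consider a solid Euclidean spherical cap that meets $z=0$ at interior angle $\pi/2-\delta$. Its complement is strictly convex in hyperbolic space, and so is strictly mean-convex in our slice for small $\eps$. Suppose that the base of the cap avoids $a\cup b$, and grow the cap from the center of its base. A first contact with $\partial\Omega$ would violate the maximum principle. Hence caps based outside the band are disjoint from $\Omega$, and caps based inside the band lie in $\Omega$.

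Very large caps on the two sides of the band show that, within $s^2+z^2\leq(3C_0)^2$,
\be
\label{eq:slab}
\Omega\subset\{|s|\leq cz_*+1+z\tan\delta\}.
\ee
Suppose that $\partial\Omega$ had a point with $s^2+z^2=C_0^2$. By~\eqref{eq:slab}, $\Omega$ would fill a fraction $O(\delta+1/C_0)$ of the hyperbolic unit ball about that point. But a perimeter-minimizing region fills at least a fixed fraction of the unit ball about any point of its boundary. This is the standard density estimate~\cite{Maggi}, whose constant depends only on the dimension and on bi-Lipschitz bounds for the metric. For small $\delta$ and large $C_0$ we have a contradiction.

The tube $s^2+z^2=C_0^2$ thus misses $\partial\Omega$. Since it ends outside the band, it also misses $\Omega$. Any part of $\Omega$ beyond the tube could be deleted to lower the area, so $\Omega$ lies within the tube. The inner caps show that $\Omega$ contains a smaller tube of fixed radius. We may now choose $C_1$ so that $\partial\Omega$ lies between $X_{1/C_1}$ and $X_{C_1}$, and then choose $C_2$ to enclose these surfaces and all the caps used.

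\emph{Sweeping.} Decrease $\kappa$ from $C_1$. For $\kappa>1$ the surfaces $X_\kappa$ and $\partial\Omega$ have disjoint anchors, so a first contact would be in the interior. By the strong maximum principle, a stationary hypersurface that touches a connected smooth minimal hypersurface from one side contains it, even if the former is singular~\cite{SW}. This is impossible when their anchors are disjoint. Hence $\Omega$ lies within $X_1$. Increasing $\kappa$ from $1/C_1$ gives the opposite inclusion, so $\partial\Omega=X$. \qed

\end{document}
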